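\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{exa}{\begin{example}\rm}{\end{example}}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1.} }{\hfill$\square$\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\thh}{\tilde{\mathfrak h}}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{{\cal A}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CX}{{\cal X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}

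\begin{document}
\title{Poisson pencils: reduction, equilibria, and central invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the roots of the characteristic polynomial of a Poisson pencil are preserved by every bi-Hamiltonian reduction to a transversal loop space. For the Drinfeld-Sokolov reduction attached to any nilpotent element, the polynomial itself changes only by a constant. We extend the central invariants to pencils with no dispersionless limit and compute them on the loop algebra. We then consider distinguished nilpotent elements of semisimple type, whose equilibrium points carry Dinar's algebraic Frobenius manifolds. The pencils induced on these manifolds are shown to be semisimple, and their central invariants are determined. In the simply laced case they all equal $1/24$, so that the pencils are of topological type.
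\par\smallskip\noindent
{\it Keywords:\/} bi-Hamiltonian reduction; central invariants; classical $W$-algebras; algebraic Frobenius manifolds; reflection factorizations.
\end{abstract}

\section{Introduction}

Up to Miura transformations, a dispersive deformation of a semisimple Poisson pencil $P_2-\lambda P_1$ of hydrodynamic type in $n$ fields is determined by $n$ functions of one variable, its \emph{central invariants} \cite{DLZ06}. The deformation is of \emph{topological type} if its leading term comes from a Frobenius manifold and its central invariants are equal constants. For the Drinfeld-Sokolov (DS) pencil \cite{DS} of a simple Lie algebra $\g$, Dubrovin, Liu and Zhang \cite{DLZ08} found, type by type, that
\begin{equation}\label{formula}
c_i=\frac1{48}\langle\alpha_i^\vee,\alpha_i^\vee\rangle,
\end{equation}
where the $\alpha_i$ are the simple roots. Several other families have been treated by means of scalar Lax operators; see \cite{LQW} and the references therein.

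The DS pencil is the bi-Hamiltonian reduction of a much simpler pencil on the loop algebra of $\g$. Lorenzoni, Pedroni and Raimondo \cite{LPR} proved that the characteristic polynomials of these two pencils differ by a factor $F$ which does not depend on $\lambda$. They guessed that $F$ is a constant, and gave two examples suggesting that their theorem extends beyond the DS case. They also deduced from exactness and from \cite{FL} that the central invariants are constant, but did not recover the values (\ref{formula}).

The DS construction applies to any nilpotent element \cite{BDHM,Di14}, although the resulting pencil usually has no dispersionless limit. For distinguished nilpotent elements of semisimple type, Dinar \cite{Di21} obtained algebraic Frobenius manifolds by a further Dirac reduction to the equilibrium points of the leading term. He asked whether the central invariants of these structures are equal. They are recorded in \cite{Di23} as not yet computed in the non-polynomial cases.

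Our first aim is to settle the two points left open in \cite{LPR}. The factor $F$ is independent of $\lambda$ for every bi-Hamiltonian reduction to a transversal loop space, with no Lie algebra involved (Theorem \ref{thm:general}). In the DS case it is a constant, for every nilpotent element (Theorem \ref{thm:constant}). We also define the central invariants themselves before the reduction, where they can be computed in a few lines (Theorem \ref{thm:local}).

Our second aim is to answer Dinar's question (Theorem \ref{thm:main}). We prove that the equilibrium points include an $n$-dimensional manifold, where $n$ is the rank of $\g$, and that a formal deformation of its loop space carries a semisimple Poisson pencil. Formula (\ref{formula}) holds for this pencil, with the simple roots replaced by the roots in a factorization $\sigma=s_{\alpha_1}\cdots s_{\alpha_n}$ of a regular element of the Weyl group. In particular, in types $A$, $D$, $E$ the pencil is always of topological type. For the principal nilpotent element we obtain a uniform proof of the formula of \cite{DLZ08}.

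Sections 2 and 3 deal with the invariants of a general pencil and with their behavior under reduction. Section 4 treats generalized DS structures. Equilibrium points are studied in Section 5, the pencil they carry in Section 6, and their existence in Section 7. Some Lie-theoretic facts are postponed to the Appendix.

\section{Invariants of Poisson pencils}\label{sec:inv}

We work in the complex analytic category. Let $M$ be a manifold with local coordinates $w^1,\dots,w^N$. Denote by $\CA$ the algebra of series $\sum_{k\ge0}\epsilon^ka_k$, where $a_k$ is a differential polynomial of degree $k$ in $w(x)$. Denote by $\CD$ the algebra of operators $\sum_{j\ge0}a_j(\epsilon\partial_x)^j$ with $a_j\in\CA$. A square matrix over $\CD$ is invertible if and only if its $\epsilon^0$ term is. We consider pencils
$$
\{w^i(x),w^j(y)\}_\lambda=\epsilon^{-1}P_\lambda^{ij}\,\delta(x-y),\qquad P_\lambda=P_2-\lambda P_1,\qquad P^{ij}_a\in\CD .
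$$

\paragraph{Symbols.} Setting the derivatives of $w$ to zero and replacing $\epsilon\partial_x$ with $p$ is a homomorphism on $\CD$. The image $\pi_\lambda(p)$ of $P_\lambda$ will be called its \emph{symbol}. It satisfies $\pi_\lambda(-p)=-\pi_\lambda(p)^T$, and $\pi_\lambda(0)$ is a Poisson pencil on $M$. The dispersionless limit exists when $\pi_\lambda(0)=0$. The \emph{characteristic polynomial} is
$$
\CR_M(p,\lambda;w)=\det\pi_\lambda(p).
$$
A Miura transformation replaces $\pi_\lambda(p)$ with $J(p)\pi_\lambda(p)J(-p)^T$, where $J(0)$ is the Jacobian of its leading term. Hence the $\lambda$-roots of $\CR_M$ are invariants \cite{DLZ08,LPR}. The same rule shows that
\begin{equation}\label{gamma}
\gamma_\lambda=\lim_{p\to0}\,p\,\pi_\lambda(p)^{-1},
\end{equation}
when it exists for generic $\lambda$, transforms as a covariant symmetric tensor on $M$.

\paragraph{Central invariants.} Write $\CR_M=p^k\,r(p,\lambda;w)$ with $r(0,\lambda;w)\not\equiv0$. Since $\CR_M$ is even or odd in $p$, the series $r$ is even. We call a function $u(w)$, with $du\ne0$, a \emph{simple branch} if it is a simple zero of $r(0,\cdot\,;w)$ and
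\begin{equation}\label{branch}
\gamma_\lambda=\frac{du^2}{f\,(u-\lambda)}+O(1)\qquad\mbox{as }\lambda\to u,
\end{equation}
for a nonvanishing function $f(w)$. There is then a unique root $\lambda(p)=u+\lambda_2p^2+O(p^4)$ of $\CR_M$. We define the \emph{central invariant} of the branch as
\begin{equation}\label{ci}
c=\frac{\lambda_2}{3f}.
\end{equation}
It is a Miura invariant. The definition also applies to families $P_\lambda$ which are not linear in $\lambda$, provided they are regular at $\lambda=u$.

Suppose that the pencil has a semisimple dispersionless limit. In canonical coordinates its contravariant metric is $f^i(u_i-\lambda)\delta_{ij}$, and $\gamma_\lambda$ is the inverse of this metric. So every $u_i$ is a simple branch, and (\ref{ci}) is the usual central invariant \cite{DLZ08,LPR}.

\begin{exa}\label{exa:kdv}
The KdV pencil has symbol $-2(u-\lambda)p+\frac12p^3$. Thus $f=-2$, $\lambda_2=-\frac14$ and $c=\frac1{24}$.
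\end{exa}

\section{Reduction and invariants}\label{sec:red}

Let $Q\subset M$ be a submanifold, $w\in Q$ and $T=T_wQ$. In coordinates adapted to $Q$ we write
$$
\pi_\lambda=\begin{pmatrix}\pi^{11}&\pi^{12}\\ \pi^{21}&\delta\end{pmatrix},\qquad
\pi'_\lambda=\pi^{11}-\pi^{12}\delta^{-1}\pi^{21},\qquad \CR_Q=\det\pi'_\lambda .
$$
The block $\delta$ maps the annihilator $T^\circ$ to $T_wM/T$, and $\pi'_\lambda$ is defined when $\delta$ is invertible. If $\delta$ is invertible at $p=0$, the same formula applied to $P_\lambda$ gives a local Poisson structure on the loop space $\CQ$ of $Q$, with symbol $\pi'_\lambda$. This is the \emph{Dirac reduction} \cite{DSKV,Di14}. In general it is not linear in $\lambda$.

\begin{lem}\label{lem:schur}
Suppose that $\det\delta\not\equiv0$.
\begin{enumerate}
\item[a)] We have $\CR_M=(\det\delta)\,\CR_Q$. If $\pi_\lambda$ is invertible, then $(\pi'_\lambda)^{-1}$ is the restriction to $T$ of the bilinear form $\pi_\lambda^{-1}$. In particular, $\gamma'_\lambda=\gamma_\lambda|_T$.
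\item[b)] Wherever $\delta$ is invertible, restriction of covectors to $T$ maps $\ker\pi_\lambda$ isomorphically onto $\ker\pi'_\lambda$.
\item[c)] Let $u$ be a simple branch with $du|_T\neq0$. Suppose that near $w$ the function $\det\delta$ is a power of $p$ times a series which does not vanish at $p=0$, $\lambda=u$. Then $u|_Q$ is a simple branch of $\pi'_\lambda$, with the same central invariant.
\end{enumerate}
\end{lem}
\begin{pf}
Items a) and b) follow from block Gaussian elimination. By a), neither the root $\lambda(p)$ nor the function $f$ in (\ref{branch}) changes, which gives c).
\end{pf}

We turn to the bi-Hamiltonian reduction \cite{CP,LPR}. Let $P_1,P_2$ have finite order, and fix $\epsilon\neq0$. The loop space $\CQ$ is \emph{transversal} if it lies in a symplectic leaf of $P_1$ and, at each of its points,
\begin{equation}\label{transv}
T\CQ\oplus\big(P_2(\ker P_1)\cap\im P_1\big)=\im P_1 .
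\end{equation}
The reduced pencil is then $P'_\lambda v=P_\lambda\hat v$, where $\hat v$ is an extension of the covector $v$ such that $P_\lambda\hat v$ is tangent to $\CQ$.

\begin{theorem}\label{thm:general}
Let $\CQ$ be transversal, and let $w\in Q$ be such that $\CR_M(\cdot,\cdot\,;w)\not\equiv0$. Then $\det\delta$ is a nonzero polynomial in $p$ which does not depend on $\lambda$. The reduced pencil has symbol $\pi'_\lambda$, and
$$
\CR_Q=F\,\CR_M,\qquad F=(\det\delta)^{-1}.
$$
Thus all the $\lambda$-roots are preserved. At generic points of $Q$, so is the central invariant of every simple branch which is not constant on $Q$.
\end{theorem}
\begin{pf}
At the constant loop $w$, the operator $P_a$ acts on the Fourier mode $e^{ikx}$ as the matrix $\pi_a(p)$, with $p=i\epsilon k$. Projecting (\ref{transv}) on this mode, we obtain
$$
T\oplus E(p)=\im\pi_1(p),\qquad\mbox{where}\quad E(p)=\pi_2(p)\big(\ker\pi_1(p)\big)\cap\im\pi_1(p).
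$$
This holds for all $p\in i\epsilon\mathbb Z$, hence for $p$ and $-p$ at once.

Fix such a $p$ and any $\lambda\in\C$, and let $\xi\in\ker\delta$. This means that $\xi\in T^\circ$ and $\pi_\lambda(p)\xi\in T$. Since $T\subset\im\pi_1(p)$, we have $\pi_2(p)\xi\in\im\pi_1(p)$. Therefore
$$
\langle\xi,\pi_2(-p)\eta\rangle=-\langle\eta,\pi_2(p)\xi\rangle=0\qquad\mbox{for all }\eta\in\ker\pi_1(-p).
$$
So $\xi$ annihilates $T\oplus E(-p)=\im\pi_1(-p)$, that is, $\pi_1(p)\xi=0$. It follows that $\pi_2(p)\xi\in T\cap E(p)=0$. If $\xi\neq0$, then $\CR_M(p,\cdot\,;w)$ vanishes identically, which happens only for finitely many $p$.

For all the other $p\in i\epsilon\mathbb Z$, the polynomial $\lambda\mapsto\det\delta$ has no complex zero, so it is a nonzero constant. As there are infinitely many such $p$, the polynomial $\det\delta$ does not involve $\lambda$. On the corresponding modes the extension $\hat v$ is unique, and $P'_\lambda$ acts as $\pi'_\lambda(p)$. This identifies the symbol, and Lemma \ref{lem:schur} gives the remaining assertions.
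\end{pf}

\begin{rem}
The computation of $\ker\delta$ is a mode-by-mode version of the uniqueness of the extension proved in \cite{CFMP}; the use of the Schur complement comes from \cite{Di14,LPR}. The theorem covers the Camassa-Holm and fractional KdV examples of \cite{LPR}. In this generality $F$ can depend on $p$. For instance, take the direct sum of a pair with invertible $P_1$ and of the scalar pair $(0,\epsilon\partial_x)$. The reduction to the first summand has $\det\delta=p$.
\end{rem}

\section{Generalized Drinfeld-Sokolov structures}\label{sec:DS}

Let $\g$ be a simple Lie algebra of rank $n$, with Cartan subalgebra $\h$, roots $\Delta$ and Weyl group $W$. The invariant form $\langle\cdot,\cdot\rangle$ is normalized so that long roots have square length $2$. Given $A\in\g$, we consider on $M=\g\simeq\g^*$ the pencil
\begin{equation}\label{pencil}
P_\lambda=\ad L-\epsilon\partial_x,\qquad L=L(\lambda)=w-\lambda A .
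\end{equation}
Let $h=h(\lambda;w)\in\h$ be conjugate to the semisimple part of $L$. It is a multivalued function, defined up to $W$. We have
\begin{equation}\label{RM}
\CR_M=\mbox{const}\cdot p^n\prod_{\alpha\in\Delta}\big(p-\alpha(h)\big).
\end{equation}
The \emph{discriminant} $D(\lambda;w)=\prod_{\alpha\in\Delta}\alpha(h)$ is a polynomial in $\lambda$ and $w$.

Let $I\neq0$ be nilpotent. An $\mathfrak{sl}(2)$-triple gives a gradation $\g=\bigoplus_{j\in\frac12\mathbb Z}\g_j$ by the eigenvalues of $\ad\rho$, for a semisimple element $\rho$, with $I\in\g_{-1}$. Choose a graded complement $V$ of $[I,\g]$. Then $V\subset\g_{\ge0}$. We put $Q=I+V$, and use linear coordinates on $\g$ and $Q$.

\begin{theorem}\label{thm:constant}
Let $A\in\g_{>-1}$. The Dirac reduction $P'_\lambda$ of (\ref{pencil}) to $\CQ$ is a differential operator, polynomial in $\lambda$ and in the fields, and $\CR_Q=F\,\CR_M$ with $F$ a nonzero constant. In adapted coordinates, $F^{-1}$ is the determinant of the map $\delta_0:V^\perp\to\g/V$ induced by $\ad I$.
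\end{theorem}
\begin{pf}
Since $V$ is a complement of $\im\ad I$, the space $V^\perp$ is a complement of $\ker\ad I$. Hence $\delta_0$ is an isomorphism, of degree $-1$. The difference $\delta-\delta_0$ is induced by $\ad(w-I-\lambda A)-p$, whose components have degrees $>-1$. So $\delta_0^{-1}(\delta-\delta_0)$ strictly raises the degree, and it is nilpotent. Therefore $\det\delta=\det\delta_0$, and $\delta^{-1}$ is a finite geometric series. The same series inverts the corresponding block of $P_\lambda$.
\end{pf}

If $A$ has maximal degree, then $A\in V$ and $P'_\lambda$ is linear in $\lambda$. Indeed, in the expansion of the Schur complement a first factor $\ad A$ followed by $\delta_0^{-1}$ lands in $\g_{>0}$, which is killed by any later factor $\ad A$. In this case $P'_\lambda$ is the \emph{generalized DS pencil} of $I$, and $P'_2$ is the classical $W$-algebra \cite{BDHM,Di14}. For principal $I$, Theorem \ref{thm:constant} confirms the guess made in \cite{LPR}.

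\begin{theorem}\label{thm:local}
Let $A\in\g$ be arbitrary, and let $u(w)$ be a simple zero of $D(\cdot\,;w)$. Then $h(u;w)$ lies on exactly one root hyperplane $\alpha=0$, and $u$ is a simple branch of (\ref{pencil}), with central invariant
$$
c=\frac1{48}\langle\alpha^\vee,\alpha^\vee\rangle .
$$
If $A\in V$, the same is true for $P'_\lambda$ on $Q$.
\end{theorem}
\begin{pf}
If $L$ is regular semisimple, then $-p(\ad L-p)^{-1}$ tends to the orthogonal projection on the centralizer $\g^L$ as $p\to0$. This projection is conjugate to the differential $dh$, taken at fixed $\lambda$. Hence
\begin{equation}\label{dh}
\gamma_\lambda=-\langle dh,dh\rangle .
\end{equation}
Let $W_0$ be the stabilizer of $h(u;w)$. Locally $\h/W\simeq\h/W_0$, and $D$ is a unit times the discriminant of $W_0$. If $W_0$ has rank at least $2$, the degree of this discriminant exceeds the degrees of all the basic invariants. It then has no linear term in them, and $u$ is a multiple zero. So $W_0=\{1,s_\alpha\}$.

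Write $h=h^\perp+\frac12\sqrt q\,\alpha^\vee$, with $\alpha(h^\perp)=0$ and $q=\alpha(h)^2$. Both $h^\perp$ and $q$ are holomorphic in $(\lambda,w)$, and
\begin{equation}\label{wall}
\langle dh,dh\rangle=\langle dh^\perp,dh^\perp\rangle+\frac{\langle\alpha^\vee,\alpha^\vee\rangle}{16}\,\frac{dq^2}{q}.
\end{equation}
As $u$ is a simple zero, $q=\kappa(\lambda-u)+O((\lambda-u)^2)$ with $\kappa(w)\neq0$. Moreover, $du(A)=1$. Thus (\ref{branch}) holds with $1/f=\kappa\langle\alpha^\vee,\alpha^\vee\rangle/16$. By (\ref{RM}), the root $\lambda(p)$ solves $q=p^2$, so that $\lambda_2=1/\kappa$. This gives the value of $c$. The last assertion follows from Theorem \ref{thm:constant} and Lemma \ref{lem:schur}.
\end{pf}

\begin{exa}
For $\g=\mathfrak{sl}(2)$ and $L=\left(\begin{smallmatrix}0&u-\lambda\\1&0\end{smallmatrix}\right)$ we have $q=4(u-\lambda)$. Hence $\kappa=-4$, $f=-2$ and $\lambda_2=-\frac14$, as in Example \ref{exa:kdv}.
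\end{exa}

\section{Equilibrium points}\label{sec:eq}

From now on $I$ is \emph{distinguished of semisimple type} (see \cite{EKV,DF} for the classification). The first condition means that $\ad I$ is injective on $\g_0$. It implies that the gradation is integral and that $V\subset\g_{\ge1}$. Let $m-1$ be the maximal degree. The second condition allows us to fix $A\in\g_{m-1}$ such that $\Lambda=I-A$ is regular semisimple. We take $\h=\g^\Lambda$.

Put $\zeta=e^{2\pi i/m}$ and $\theta=\exp(2\pi i\ad\rho/m)$. Then $\theta^{-1}$ acts on $\h$ as an element $\sigma\in W$, with $\sigma\Lambda=\zeta\Lambda$. A vector of $\h$ fixed by $\sigma$ lies in $\g^\theta=\g_0$ and commutes with $I$, so $\h^\sigma=0$. Since $\Lambda$ is regular, all the orbits of $\sigma$ on $\Delta$ have length $m$. Hence $\dim Q=\dim\g_0=|\Delta|/m$.

Let $z=\lambda^{1/m}$. For $w\in Q$ we have $\Ad(z^{-\rho})L=z\Lambda+O(z^{-1})$. So there is a branch
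\begin{equation}\label{infty}
h=z\Lambda+O(z^{-1}),\qquad\lambda\to\infty,
\end{equation}
whose monodromy at infinity is $\sigma$. In particular, $\deg_\lambda D=\dim Q$.

Let $B_\lambda=B_2-\lambda B_1=\pi'_\lambda(0)$ be the finite-dimensional pencil on $Q$. By Lemma \ref{lem:schur}, $\ker B_\lambda\simeq\g^L$. This kernel has dimension at least $n$, with equality for large $\lambda$. The variety of \emph{equilibrium points} is
$$
\Sigma=\{w\in Q\mid\dim(\ker B_1\cap\ker B_2)\ge n\}.
$$
For $w\in\Sigma$ the intersection $K=\ker B_1\cap\ker B_2$ has dimension exactly $n$. Denote by $\bar B_\lambda$ the skew form induced by $B_\lambda$ on $T_w^*Q/K$, and by $\Omega_\lambda=\Omega_2-\lambda\Omega_1$ the restriction to $K$ of the symmetric form $\partial_p\pi'_\lambda(0)$. Each $k\in K$ has a unique extension $\hat k(\lambda)\in\g^L$, which is polynomial in $\lambda$. Let $\mathfrak c_\lambda$ be the space of these extensions.

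\begin{lem}\label{lem:eq}
Let $w\in\Sigma$.
\begin{enumerate}
\item[a)] We have $D=\mbox{\rm const}\cdot\det\Omega_\lambda\,(\Pf\bar B_\lambda)^2$ and $\gamma'_\lambda=\Omega_\lambda^{-1}\in K\otimes K$. The forms $\Omega_1$ and $\bar B_1$ are nondegenerate.
\item[b)] If $\det\Omega_a\neq0$, then $\mathfrak c_a$ is a Cartan subalgebra, and the branches of $h$ are holomorphic at $\lambda=a$. They are jointly holomorphic if $w$ varies in a submanifold of $\Sigma$.
\end{enumerate}
\end{lem}
\begin{pf}
a) In a basis adapted to $K$,
$$
\pi'_\lambda=\begin{pmatrix}p\,\Omega_\lambda+O(p^2)&O(p)\\O(p)&\bar B_\lambda+O(p)\end{pmatrix}.
$$
This gives $\gamma'_\lambda$, and it gives $D$ by Theorem \ref{thm:constant} and (\ref{RM}). The nondegeneracy follows from $\deg_\lambda D=\dim Q$.

b) For generic $\lambda$ we have $\mathfrak c_\lambda=\g^L$. By continuity, $\mathfrak c_\lambda$ is an $n$-dimensional abelian subalgebra containing $L$ for every $\lambda$. The Schur complement can be computed with any extensions of the covectors, and $\pi_\lambda\hat k=-p\hat k$. Hence $\Omega_\lambda(k,k')=-\langle\hat k,\hat k'\rangle$, and the invariant form is nondegenerate on $\mathfrak c_a$.

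On an abelian subalgebra, taking semisimple parts is linear and preserves the invariant form. So it is injective on $\mathfrak c_a$, and its image is a Cartan subalgebra. The nilpotent parts commute with this image, hence they vanish. Finally, a holomorphic family of Cartan subalgebras can be locally conjugated to $\h$ in a holomorphic way.
\end{pf}

It follows that $K=\ker B_1$. Since $B_1=-\lim B_\lambda/\lambda$ has corank at least $n$ everywhere, it has constant corank $n$ near $\Sigma$. We denote by $t=(t^1,\dots,t^n)$ its local Casimirs.

We call $w\in\Sigma$ \emph{generic} if $D(\cdot\,;w)$ has $n$ simple zeros $u_1,\dots,u_n$. Equivalently, the zeros of $\det\Omega_\lambda$ are simple and are not zeros of $\Pf\bar B_\lambda$. The generic points form a Zariski open subset $\Sigma^\circ\subset\Sigma$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $I$ be a distinguished nilpotent element of semisimple type.
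\begin{enumerate}
\item[a)] The set $\Sigma^\circ$ is a nonempty manifold of dimension $n$. It is dense in every irreducible component of $\Sigma$ on which the Casimirs of $B_1$ are functionally independent.
\item[b)] Near each point of $\Sigma^\circ$, the loop space of $\Sigma^\circ$ has a formal deformation on which the Dirac reduction of $P'_\lambda$ is a Poisson pencil. This pencil has a semisimple dispersionless limit, with metrics $\Omega_\lambda$ and canonical coordinates $u_1,\dots,u_n$.
\item[c)] The monodromies of $h$ around the $u_i$ give a factorization $\sigma=s_{\alpha_1}\cdots s_{\alpha_n}$ into reflections, and the central invariants of the pencil are
$$
c_i=\frac1{48}\langle\alpha_i^\vee,\alpha_i^\vee\rangle,\qquad i=1,\dots,n.
$$
The Dirac reduction to the undeformed loop space has the same metrics and the same central invariants.
\item[d)] If $\g$ is simply laced, every factorization of $\sigma$ into $n$ reflections occurs at some point of $\Sigma^\circ$.
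\end{enumerate}
\end{theorem}

The next two propositions prove item a), except for the nonemptiness. Items b) and c) are proved in Section \ref{sec:slow}, and the rest in Section \ref{sec:exist}.

Fix $w_0\in\Sigma^\circ$ and $\lambda_0$ with $D(\lambda_0;w_0)\neq0$. For $\beta\in\h^*$, define near $w_0$
$$
C_\beta=\beta\big(h(\lambda_0;\cdot)\big),\qquad X_\beta=B_1\,dC_\beta .
$$
The $C_\beta$ are Casimirs of $B_{\lambda_0}$, and their differentials span its kernel. In particular, $X_\beta$ vanishes on $\Sigma$.

\begin{prop}\label{prop:smooth}
For generic $\beta$, the linearization $\ell$ of $X_\beta$ at $w_0$ is invertible along the symplectic leaf of $B_1$. Near $w_0$, the variety $\Sigma$ is the zero set of $X_\beta$, and it is a manifold with coordinates $t$.
\end{prop}
\begin{pf}
We have $B_a\,dC_\beta=(\lambda_0-a)X_\beta$ for all $a$, so $X_\beta$ preserves the pencil. Thus $\ell$, acting on $T_{w_0}^*Q/K$, commutes with $\bar B_1^{-1}\bar B_2$. If $\ell$ is singular, its kernel contains an eigenvector of this operator. This is a nonzero element of $\ker B_a/K$, where $a$ is a zero of $\Pf\bar B_\lambda$.

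Now $\ker B_a$ is the isotropy Lie algebra of $B_a$ at $w_0$. It is isomorphic to $\g^{L(a)}$ as a Lie algebra, because the Dirac correction to the bracket of two linear functions in $\g^{L(a)}$ vanishes to second order at $w_0$. Hence $\ell$ acts on $\ker B_a/K\simeq\g^{L(a)}/\mathfrak c_a$ as a nonzero multiple of $\ad\hat k(a)$, with $k=dC_\beta(w_0)$. By Lemma \ref{lem:eq}, $\mathfrak c_a$ is a Cartan subalgebra. As $k$ runs over $K$, we can choose $\beta$ so that $\hat k(a)$ is regular for each of the finitely many $a$. Then $\ell$ is invertible.

By the implicit function theorem, the zero set $\Sigma_1$ of $X_\beta$ is a manifold with coordinates $t$. Casimirs of two different members of the pencil commute with respect to $B_1$. Passing to the limit, so do the $C_{\beta'}$, for all $\beta'\in\h^*$. Therefore each $X_{\beta'}$ is tangent to $\Sigma_1$. It is also tangent to the leaves of $B_1$, so it vanishes on $\Sigma_1$. This means that $\ker B_{\lambda_0}\subset\ker B_1$ on $\Sigma_1$, and $\Sigma_1\subset\Sigma$.
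\end{pf}

\begin{prop}\label{prop:generic}
Let $U\subset\Sigma$ be an $n$-dimensional submanifold such that the restriction $K\to T_w^*U$ is bijective at each point. Then $U$ meets $\Sigma^\circ$.
\end{prop}
\begin{pf}
Shrinking $U$, we may assume that the zeros of $D$ and of $\det\Omega_\lambda$ are holomorphic functions with constant multiplicities. Let $u_1,\dots,u_k$ be the distinct zeros of $\det\Omega_\lambda$. By Lemma \ref{lem:eq}, $h$ is ramified at most along $\lambda=u_i(w)$. There it is a holomorphic function of $w$ and $\eta=(\lambda-u_i(w))^{1/|W|}$. By (\ref{dh}), the form $\langle dh,dh\rangle=-\Omega_\lambda^{-1}$ is nondegenerate on $U$ for generic $\lambda$.

If $v$ is tangent to $U$ and $du_i(v)=0$, then $\partial_vh$ is bounded near $\lambda=u_i$. If this holds for all $i$, then $\partial_vh$ is holomorphic on a compact cover of the $\lambda$-sphere, and it vanishes at infinity by (\ref{infty}). So $\partial_vh=0$ and $v=0$. Hence $k=n$, the $u_i$ are simple zeros of $\det\Omega_\lambda$, and they are coordinates on $U$.

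The residue of $\Omega_\lambda^{-1}$ at $u_i$ has rank one. By the boundedness just noted, it vanishes on $(\partial_{u_j},\partial_{u_j})$ for $j\neq i$. Since $\Omega_\lambda^{-1}$ vanishes at $\lambda=\infty$, we obtain
\begin{equation}\label{diag}
\Omega_\lambda^{-1}=\sum_{i=1}^n\frac{du_i^2}{f^i\,(u_i-\lambda)}
\end{equation}
for some nonvanishing functions $f^i$.

Fix $i$, and restrict the map $w\mapsto h(u_i(w);w)$ to a level set of $u_i$. It pulls back $-\langle\cdot,\cdot\rangle$ to the nondegenerate form $\sum_{j\ne i}du_j^2/(f^j(u_j-u_i))$, so it is an immersion. Its image is a hypersurface contained in the union of the root hyperplanes. Hence, for generic $w$, the point $h(u_i;w)$ lies on only one of them, and (\ref{wall}) applies. In that formula $q$ is a unit times $(\lambda-u_i)^e$, where $e$ is the multiplicity of $u_i$ as a zero of $D$. If $e\ge2$, then $dq^2/q$ has no pole at $u_i$, contradicting (\ref{diag}). So $e=1$.
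\end{pf}

\section{The pencil on the equilibrium points}\label{sec:slow}

Near $w_0\in\Sigma^\circ$, complete $t$ to coordinates $(t,\phi)$ on $Q$ such that $\Sigma=\{\phi=0\}$. For $\beta$ as in Proposition \ref{prop:smooth},
\begin{equation}\label{lin}
X_\beta t=0,\qquad X_\beta\phi=\ell(t)\phi+O(\phi^2),\qquad\det\ell(t)\neq0.
\end{equation}
We shall deform $\{\phi=0\}$ into an invariant manifold of a bi-Hamiltonian flow, by an expansion of Chapman-Enskog type.

\begin{pf}[Proof of Theorem \ref{thm:main}, b) and c)]
\emph{Step 1: the flow.} We use the dressing method of \cite{DS}. Since $L(\lambda_0)$ is regular semisimple, there is a formal gauge transformation $g$, constructed order by order in $\epsilon$, such that
$$
g^{-1}\big(\epsilon\partial_x-L(\lambda_0)\big)g=\epsilon\partial_x-H,\qquad H=h(\lambda_0;w)+O(\epsilon)\in\h\otimes\CA .
$$
The variational derivative of $\int\beta(H)\,dx$ is $\Ad(g)\beta$, which is killed by $P_{\lambda_0}$. So the restriction ${\cal C}$ of this functional to $\CQ$ is a Casimir of $P'_{\lambda_0}$. The evolutionary vector field $\CX=P'_1\,\delta{\cal C}/\delta w$ is then Hamiltonian for every $P'_\lambda$ with $\lambda\neq\lambda_0$, and it preserves the pencil. Its components lie in $\CA$, and $\CX=X_\beta+O(\epsilon)$. In particular, $\CX^t=O(\epsilon)$.

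\smallskip
\emph{Step 2: the invariant manifold.} Denote Fr\'echet derivatives by a lower star. We look for $\Phi=\sum_{k\ge1}\epsilon^k\Phi_k(t,t_x,\dots)$, with $\deg\Phi_k=k$, such that
$$
\CX^\phi(t,\Phi)=\Phi_*\,\CX^t(t,\Phi).
$$
By (\ref{lin}), the coefficient of $\epsilon^k$ expresses $\ell\,\Phi_k$ in terms of $\Phi_1,\dots,\Phi_{k-1}$. So $\Phi$ exists. We perform the Miura transformation $(t,\phi)\mapsto(t,\psi)$, with $\psi=\phi-\Phi$. The deformed loop space is $\{\psi=0\}$, and $\CX$ is tangent to it.

\smallskip
\emph{Step 3: linearity in $\lambda$.} On $\{\psi=0\}$ we have
$$
\CX_*=\begin{pmatrix}a&b\\0&d\end{pmatrix},\qquad a,b=O(\epsilon),\qquad d=\ell+O(\epsilon).
$$
Let a dot denote the derivative along $\CX$. On $\{\psi=0\}$ it raises the order in $\epsilon$, because $\CX^t=O(\epsilon)$. Write $P=P'_\lambda$. The invariance of $P$ reads $\dot P=\CX_*P+P\CX_*^\dagger$, and two of its blocks are
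$$
\dot P^{\psi\psi}=d\,P^{\psi\psi}+P^{\psi\psi}d^\dagger,\qquad
\dot P^{t\psi}=a\,P^{t\psi}+b\,P^{\psi\psi}+P^{t\psi}d^\dagger .
$$
The leading term of $P^{\psi\psi}$ is $\bar B_\lambda$, which is invertible for $\lambda$ near $\lambda_0$. For these $\lambda$, the operator $Z=P^{t\psi}(P^{\psi\psi})^{-1}$ satisfies
$$
Z\,d=b+aZ-\dot Z .
$$
This equation determines $Z$ order by order in $\epsilon$, and $\lambda$ does not appear in it. Hence $Z$ is independent of $\lambda$, and $Z=O(\epsilon)$. The Dirac reduction to $\{\psi=0\}$ is
$$
P''_\lambda=P^{tt}-Z\,P^{\psi t},
$$
which is linear in $\lambda$. It is Poisson for $\lambda$ in an open set, so it is a Poisson pencil. Its symbol is $p\,\Omega_\lambda+O(p^2)$, since $ZP^{\psi t}=O(\epsilon^2)$.

\smallskip
\emph{Step 4: the invariants.} By Theorem \ref{thm:local}, each $u_i$ is a simple branch of $P'_\lambda$, with central invariant $\frac1{48}\langle\alpha_i^\vee,\alpha_i^\vee\rangle$, and the local monodromy of $h$ at $u_i$ is $s_{\alpha_i}$. By Lemma \ref{lem:eq}, $h$ has no other finite branch point. So, for a standard system of loops, the product of these reflections is $\sigma$.

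On $\Sigma^\circ$ the tensor $\gamma'_\lambda=\Omega_\lambda^{-1}$ has poles only at the $u_i$ and vanishes at infinity. By (\ref{branch}), it has the form (\ref{diag}). As it is nondegenerate, the $u_i$ are coordinates, and $P''_\lambda$ has a semisimple dispersionless limit. For both constraints $\psi=0$ and $\phi=0$, the conormal block of the symbol at $p=0$ is $\bar B_\lambda$, which is invertible at $\lambda=u_i$. Lemma \ref{lem:schur} shows that both reductions have the metrics and the central invariants stated.
\end{pf}

Dinar \cite{Di21} proved that the metrics $\Omega_\lambda$ define an algebraic Frobenius structure at the generic equilibrium points where the Casimirs $t$ are local coordinates. His normalization of the invariant form only rescales all the $c_i$ by a common factor. We obtain the following answer to his question.

\begin{cor}
The algebraic Frobenius manifolds of \cite{Di21} are semisimple. If $\g$ is simply laced, all the central invariants of $P''_\lambda$ equal $\frac1{24}$, and this pencil is of topological type.
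\end{cor}

\begin{exa}
If $I$ is principal, then $\Sigma=Q$, and $m$ is the Coxeter number. The number of long roots among the $\alpha_i$ is the degree in $\lambda$ of $\prod_{\alpha\ \rm long}\alpha(h)$. This is the number of long roots divided by $m$, that is, the number of long simple roots. We recover the result of \cite{DLZ08}.
\end{exa}

\begin{exa}
For the orbit $F_4(a_2)$ we have $m=6$, and $\sigma$ is conjugate to the square of a Coxeter element \cite{Sp}. The quotients of $W$ by the subgroups generated by the long and by the short reflections are both isomorphic to $S_3$, and $\sigma$ is a $3$-cycle in each. So any factorization has two long and two short reflections. The central invariants are $\frac1{24},\frac1{24},\frac1{12},\frac1{12}$, and the pencil is not of topological type.
\end{exa}

\begin{rem}
In \cite{Di21,Di23} the brackets on the undeformed loop space are introduced as Dirac reductions, and are then evaluated as the blocks $P^{tt}$. The two have the same dispersionless limit, but they can differ at higher orders. Our results concern the Dirac reduction. The difference is visible in the fractional KdV example of \cite{Di23}. With the notations of that paper, whose overall sign is opposite to ours, the equilibria are given by $t_3=0$, $t_1=8t_4^2$. The Schur complement is
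$$
p\begin{pmatrix}\frac43t_1-\frac29p^2&t_2-\lambda\\[2pt] t_2-\lambda&-12t_4+\frac5{16t_4}p^2\end{pmatrix}+O(p^4).
$$
It gives $c_1=c_2=-\frac1{24}$, as predicted by Theorem \ref{thm:local} and Lemma \ref{lem:schur}. The term $\frac5{16t_4}p^2$ is the Dirac correction; without it one finds the value $-\frac1{54}$ of \cite{Di23}.
\end{rem}

\section{Existence of generic equilibria}\label{sec:exist}

We now construct equilibrium points with prescribed monodromy. The method draws on cameral covers \cite{Do} and on the use of Heisenberg subalgebras and Birkhoff decomposition in \cite{BF}. The link between reflection factorizations and algebraic Frobenius manifolds is due to Dubrovin \cite{Du}.

If $\g$ is simply laced, put $\tg=\g$. Otherwise let $\tg$ be the simply laced algebra from which $\g$ is obtained by folding (Appendix A.1). Let $\thh\subset\tg$ be the centralizer of $\h$. The gradation extends to $\tg$, with the same maximal degree $m-1$. We write $\thh_j$ and $\h_j$ for the $\zeta^j$-eigenspaces of $\sigma$. A factorization $\sigma=s_1\cdots s_n$ into reflections is \emph{admissible} if
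$$
\sum_{i=1}^n\codim\thh^{s_i}=\codim\thh^\sigma .
$$
In the simply laced case every factorization is admissible. In all cases admissible factorizations exist, by Lemma \ref{lem:adm}.

\begin{prop}\label{prop:exist}
Fix an admissible factorization, distinct points $u_1,\dots,u_n\in\C$, and a standard system of loops around them. There exists $w\in\Sigma$ such that $h(\cdot\,;w)$ has monodromy $s_i$ around $u_i$ and no other finite branch point.
\end{prop}
\begin{pf}
\emph{Step 1: the function $h$.} By a \emph{section} we mean a multivalued holomorphic function $y:\C\setminus\{u_i\}\to\thh$ with the given monodromy, bounded near the $u_i$ and of polynomial growth. At infinity $y=\sum y_jz^j$, with $y_j\in\thh_j$. We claim that for all $j\ge0$ and $y_j\in\thh_j$ there is a section $y_jz^j+O(z^{-1})$.

By admissibility, $\thh^\sigma$ is fixed by all the $s_i$, and on this subspace the claim is obvious. Let $n'$ be the dimension of its orthogonal complement. The bounded local functions with values in this complement, and with the given monodromy, form a vector bundle ${\cal V}$ of rank $n'$ on the sphere. The invariant form gives a map ${\cal V}\to{\cal V}^*$. Its determinant vanishes at each branch point to an order equal to the codimension of the fixed space of the local monodromy. By admissibility, $-2\deg{\cal V}=n'+n'$. A global element of ${\cal V}$ is constant and $\sigma$-invariant, so $H^0({\cal V})=0$. Riemann-Roch gives $H^1({\cal V})=0$. Hence every principal part at infinity is realized, which proves the claim.

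If $y_j\in\h$, we can project the section on $\h$. Let $h$ be an $\h$-valued section $z\Lambda+O(z^{-1})$. Its $W$-invariants are polynomials in $\lambda$. Let $S\subset\C$ be the finite set of zeros of its discriminant, which contains the $u_i$.

\smallskip
\emph{Step 2: a polynomial $L$.} For $a\in S$ we define $h_a\in\g[[\lambda-a]]$ as follows. If $a$ is not a branch point, $h_a$ is a branch of $h$. If the local monodromy is $s_\alpha$, then $h=h^\perp+b\sqrt{\lambda-a}\,\alpha^\vee$, with $h^\perp$ and $b$ holomorphic. In this case we put
$$
h_a=h^\perp+b\,\big(E_{-\alpha}+(\lambda-a)E_\alpha\big),
$$
where $E_\alpha,\alpha^\vee,E_{-\alpha}$ is the $\mathfrak{sl}(2)$-triple of $\alpha$. Let $G$ be the simply connected group of $\g$. In both cases $h_a=\Ad(g_a)h$ for some $g_a\in G$ with Puiseux series entries, and $\Ad(g_a)y\in\tg[[\lambda-a]]$ for every section $y$. In the second case, $g_a$ is an element of the $SL(2)$ of $\alpha$ which conjugates $\sqrt{\lambda-a}\,\alpha^\vee$ to $E_{-\alpha}+(\lambda-a)E_\alpha$. It acts in the same way on each root $\mathfrak{sl}(2)$ of $\tg$ lying over $\alpha$, which gives the assertion on $y$.

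Kostant's section provides an element of $\g[\lambda]$ with the same invariants as $h$. By facts (G1) and (G2) of Appendix A.2, we can conjugate it to an element $L$ which is regular on $\C\setminus S$ and is $G(\C[[\lambda-a]])$-conjugate to $h_a$ for each $a\in S$. Thus $L\in\g[\lambda]$.

Write $L=\Ad(k)h$ over an algebraic closure of $\C(\lambda)$, and put $c_y=\Ad(k)y$ for each section $y$. This does not depend on $k$, since the centralizer of $h$ in $G$ acts trivially on $\thh$. As $y$ and $h$ have the same monodromy, $c_y$ is rational. It has no pole outside $S$, because $L$ is regular semisimple there, and none in $S$, by the property of $g_a$. So $c_y\in\tg[\lambda]$.

\smallskip
\emph{Step 3: the behavior at infinity.} Give $\lambda^e\tg_i$ the \emph{weight} $me-i$. For $y_j\in\thh_j$, the element $\Ad(z^\rho)y_jz^j$ belongs to $\tg[\lambda,\lambda^{-1}]$ and has weight $j$. For instance, $\Ad(z^\rho)z\Lambda=I-\lambda A$. By (G1), there is $k\in G(\C((\lambda^{-1})))$ with $L=\Ad(kz^\rho)h$, and then $c_y=\Ad(kz^\rho)y$ for all $y$.

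Decompose $k=k_+\lambda^\mu k_0k_-$ as in (G3). Conjugating $L$, we may assume that $k_+=1$. The operator $\Ad(k_-)-1$ strictly lowers the weight, and the space $\Ad(\lambda^{-\mu})\tg[\lambda]$ is graded by the weight. Taking the component of highest weight for the sections of Step 1, we find
$$
\Ad(\lambda^\mu k_0z^\rho)\,y_jz^j\in\tg[\lambda]\qquad\mbox{for all }y_j\in\thh_j,\ j\ge0.
$$
Now $\lambda^\mu k_0z^\rho=k_0z^\xi$, where $\xi=\Ad(k_0^{-1})(\rho+m\mu)\in\g_0$. Therefore
\begin{equation}\label{cond}
\thh_j\subset\bigoplus_{e\ge0}\ker\big(\ad\xi+j-me\big),\qquad 0\le j<m.
\end{equation}
The element $\rho$ also satisfies (\ref{cond}), since the eigenvalues of $\ad\rho$ on $\tg$ are greater than $-m$. By Lemma \ref{lem:trace}, $\rho+m\mu$ and $\rho$ have the same length. Since $|\alpha(\rho)|<m$ for all roots, Lemma \ref{lem:voronoi} gives $\mu=0$.

\smallskip
\emph{Step 4: the point $w$.} After conjugation by $k_0^{-1}$, the polynomial $L$ is $I-\lambda A$ plus terms of weight $\le0$, that is, plus an element of $\g_{\ge0}$. The group $\exp\g_{>0}$ fixes $A$. It brings any element of $I+\g_{\ge0}$ into $Q$, because $\g_j=(V\cap\g_j)\oplus[I,\g_{j+1}]$. So we may assume that $L=w-\lambda A$, with $w\in Q$.

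Let $y_j$ run over bases of $\h_1,\dots,\h_{m-1}$, and let $y$ be the corresponding $\h$-valued sections. The $n$ polynomials $c_y$ span $\g^L$ for large $\lambda$. They have weight less than $m$, so they have the form $c^{(0)}+\lambda c^{(1)}$, with $c^{(1)}\in\g_{\ge1}$. Since $\g_{\ge1}$ is orthogonal to $V$, their restrictions to $V$ do not depend on $\lambda$. By Lemma \ref{lem:schur}, these restrictions are $n$ independent covectors killed by every $B_\lambda$. Hence $w\in\Sigma$.
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{thm:main}]
Consider the algebraic map from $\Sigma$ to the symmetric power $S^n\C$ given by the zeros of $\det\Omega_\lambda$. By Lemma \ref{lem:eq}, it sends the point constructed in Proposition \ref{prop:exist} to $\{u_1,\dots,u_n\}$. So it is enough to show that the image of $\Sigma\setminus\Sigma^\circ$ is not Zariski dense.

Otherwise, $\Sigma\setminus\Sigma^\circ$ contains an $n$-dimensional submanifold $U$ on which the zeros $u_i$ are coordinates and the zeros of $D$ have constant multiplicities. Let $v$ be tangent to $U$ and annihilated by $K$. For generic $\lambda$ the components of $dh$ lie in $K$, so $\partial_vD=0$. Hence $du_i(v)=0$ for all $i$, and $v=0$. Thus Proposition \ref{prop:generic} applies to $U$, a contradiction.
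\end{pf}

\begin{rem}
Some questions remain open. For $\g$ not simply laced, we do not know whether the non-admissible factorizations always occur, although items b) and c) apply whenever they do. We have not excluded components of $\Sigma$ on which the Casimirs of $B_1$ are dependent. Finally, the element $\sigma$ is always regular, so the algebraic Frobenius manifolds expected for non-regular conjugacy classes are not covered.
\end{rem}

\section*{Appendix}

\subsection*{A.1 Folding and admissible factorizations}

For $\g$ of type $B_n$, $C_n$, $F_4$, $G_2$, let $\tg$ be of type $D_{n+1}$, $A_{2n-1}$, $E_6$, $D_4$, respectively. Then $\g$ is the fixed subalgebra of a diagram automorphism $\tau$, of order $o=2$ or $3$. We use the following standard facts.

The centralizer $\thh$ of $\h$ is a $\tau$-stable Cartan subalgebra, and the roots of $\tg$ restrict to roots of $\g$. Over a long root there is one root of $\tg$, and over a short root there are $o$ orthogonal ones. The $\mathfrak{sl}(2)$ of a root of $\g$ is embedded diagonally in the commuting root subalgebras $\mathfrak{sl}(2)$ lying over it. The quotient $\bar W$ of $W$ by the subgroup $W_{\rm long}$ generated by the long reflections is a symmetric group, in which short reflections become transpositions. As a $W$-module, $\thh/\h$ consists of $o-1$ copies of the reflection representation of $\bar W$.

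\begin{lem}\label{lem:adm}
The element $\sigma$ has an admissible factorization.
\end{lem}
\begin{pf}
For $g\in W$ put $l(g)=\codim\h^g$. By Carter's lemma \cite{Ca}, $g$ is a product of $l(g)$ reflections, and $l(sg)=l(g)-1$ if the reflection $s$ fixes $\h^g$ pointwise. This settles the simply laced case.

In the other cases, let $\bar l(g)$ be the reflection length of the image $\bar g\in\bar W$. It suffices to show that $g$ is a product of $l(g)$ reflections, exactly $\bar l(g)$ of which are short. If $\bar g=1$, we apply Carter's lemma in $W_{\rm long}$. Otherwise, let $W'$ be the pointwise stabilizer of $\h^g$, a reflection group containing $g$. Its image in $\bar W$ is generated by transpositions, so it is a product of symmetric groups. Each transposition in this image is conjugate in it to a generator, hence it comes from a short reflection of $W'$. Choose a short reflection $s\in W'$ whose image splits a cycle of $\bar g$. Then both $l$ and $\bar l$ decrease by one from $g$ to $sg$, and we conclude by induction.
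\end{pf}

\subsection*{A.2 Loop groups}

Let $G$ be simply connected, and let $\mathfrak t\subset\g_0$ be a Cartan subalgebra of $\g$. It contains $\rho$. We use three classical results.
\begin{enumerate}
\item[(G1)] Two regular semisimple elements of $\g\otimes\C((s))$ with the same invariants are conjugate under $G(\C((s)))$. Indeed, the transporter is a torsor under a torus, and such torsors over $\C((s))$ are trivial \cite{St65}.
\item[(G2)] For a finite set $S\subset\C$, the rational maps to $G$ which are regular on $\C\setminus S$ are dense in $\prod_{a\in S}G(\C((\lambda-a)))$. Indeed, each factor is generated by root subgroups \cite{St68}, and the statement holds for the additive group.
\item[(G3)] (Birkhoff decomposition, see \cite{Fa}.) Every element of $G(\C((\lambda^{-1})))$ has the form $k_+\lambda^\mu k_0k_-$. Here $k_+\in G(\C[\lambda])$, the element $\mu$ lies in the coroot lattice of $\mathfrak t$, the element $k_0\in G$ centralizes $\rho$, and $k_-\in G(\C[[\lambda^{-1}]])$ satisfies $k_-(\infty)\in\exp\g_{>0}$.
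\end{enumerate}

\subsection*{A.3 Two lemmas on lengths}

The first lemma is a classical counterpart of the formula for the vacuum energy in the twisted constructions of the basic representation \cite{KP}.

\begin{lem}\label{lem:trace}
If $\xi\in\g_0$ satisfies (\ref{cond}), then
$$
2\langle\xi,\xi\rangle=\sum_{j=1}^{m-1}j(m-j)\dim\thh_j,
$$
where $\langle\cdot,\cdot\rangle$ is the normalized form of $\tg$.
\end{lem}
\begin{pf}
Let $0\le j<m$, $y\in\thh_j$ and $y'\in\thh_{-j}$. By (\ref{cond}), the vector $(\ad\xi+j)(\ad\xi+j-m)y$ involves only eigenvalues $\ge2m-j$ of $\ad\xi$, while $y'$ involves only eigenvalues $\ge j-m$. So these two vectors are orthogonal. Moreover, $\langle[\xi,y],y'\rangle=\langle\xi,[y,y']\rangle=0$. Hence
$$
\langle(\ad\xi)^2y,y'\rangle=j(m-j)\langle y,y'\rangle .
$$
Summing over dual bases $\{y_a\}$, $\{y^a\}$ of $\thh$ made of eigenvectors of $\sigma$, we see that the sum in the statement equals
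$$
\sum_a\langle(\ad\xi)^2y_a,y^a\rangle=\Big\langle\sum_a\ad y^a\ad y_a\,\xi,\ \xi\Big\rangle .
$$
As $\tg$ is simply laced, the operator $\sum_a\ad y^a\ad y_a$ acts as $2$ on every root space. Finally, the orthogonal projection of $\xi$ on $\thh$ is fixed by $\tau$ and $\theta$, so it lies in $\h^\sigma=0$.
\end{pf}

\begin{lem}\label{lem:voronoi}
Let $x\in\mathfrak t$ be such that $\alpha(x)$ is real and $|\alpha(x)|<1$ for all roots $\alpha$. If $\mu\neq0$ lies in the coroot lattice, then $|x+\mu|>|x|$.
\end{lem}
\begin{pf}
Write $\mu=\sum\beta_i^\vee$ with the least possible number of coroots. Then $\langle\beta_i^\vee,\beta_j^\vee\rangle\ge0$, since otherwise $\beta_i^\vee+\beta_j^\vee$ is a coroot or zero. Therefore $|x+\mu|^2-|x|^2\ge\sum_i(1+\beta_i(x))\,|\beta_i^\vee|^2>0$.
\end{pf}

\end{document}
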